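\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\hook}{\lrcorner\,}

\begin{document}

\title{Well-posed Laplacian coflows and stability of nearly parallel $G_2$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Laplacian coflow of co-closed $G_2$-structures is the gradient flow of the volume but is not parabolic, while the modified coflow is parabolic but has stationary points with torsion. We use the condition $\dv T=0$ on the torsion as a gauge that removes both defects. Imposed exactly, through a pressure term, it gives a gradient flow of the volume that is well-posed under a nondegeneracy condition. In a relaxed form, it gives a flow that is well-posed for every co-closed $G_2$-structure on a compact manifold. The stationary points of both flows are precisely the torsion-free structures. We then prove a monotonicity formula and deduce that, up to scale, every torsion-free and every nearly parallel $G_2$-structure is dynamically stable, with no assumption on its deformations.
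\end{abstract}

\section{Introduction}

A central problem in $G_2$-geometry is to find co-closed $G_2$-structures that satisfy
\begin{equation}\label{np}
d\varphi=\tau\psi,\qquad \psi=\ast\varphi,
\end{equation}
for a constant $\tau$. For $\tau=0$ these are the torsion-free structures, whose metrics have holonomy contained in $G_2$. For $\tau\neq0$ they are the \emph{nearly parallel} structures, whose metrics are Einstein with positive scalar curvature. Bryant \cite{Bryant} proposed to look for torsion-free structures with the Laplacian flow of closed $G_2$-structures. That flow is well-posed \cite{BryantXu}, it is the gradient flow of Hitchin's volume functional \cite{Hitchin}, and torsion-free structures are stable under it \cite{LotayWei}. One would like a flow of co-closed structures with the same qualities, since this class contains both kinds of solutions of \eqref{np} and is non-empty on every compact spin $7$-manifold \cite{CN}.

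The first candidate was the \emph{Laplacian coflow} of Karigiannis, McKay, and Tsui \cite{KMT}. With the sign used in \cite{GrigCoflow}, it reads
\begin{equation}\label{coflow}
\frac{\partial\psi}{\partial t}=\Delta\psi,\qquad d\psi=0,
\end{equation}
where $\Delta$ is the Hodge Laplacian of the evolving metric. It is a gradient flow of the volume and its stationary points are torsion-free, but Grigorian \cite{GrigCoflow} found that its symbol is indefinite. Writing $T$ for the torsion and $H=\tr T$, he introduced the \emph{modified coflow}
\begin{equation}\label{modified}
\frac{\partial\psi}{\partial t}=\Delta\psi+2d\big((A-H)\varphi\big),
\end{equation}
where $A$ is a constant, and proved short-time existence and uniqueness. For $A=0$, torsion-free structures are stable under \eqref{modified}, by work of Bedulli and Vezzoni \cite{BV}. However, \eqref{modified} has stationary points with torsion and does not increase the volume, which has been regarded as a serious obstacle to using it \cite{LSS}. A similar conflict between existence and control of the stationary points appears for flows with a dilaton, as discussed in \cite{LLM}. Moreover, Lotay and Stein \cite{LotayStein} normalized \eqref{modified} so that nearly parallel structures are stationary, and found that those coming from $3$-Sasakian geometry are unstable. They suggest that all nearly parallel structures may be unstable for that flow.

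The term in \eqref{coflow} with the wrong sign is determined by $\dv T$, and is the heat flow of isometric $G_2$-structures \cite{GrigIso,DGK} run backwards. For this reason Grigorian \cite{GrigIso} proposed $\dv T=0$ as a gauge condition that might reconcile \eqref{coflow} with \eqref{modified}. In this paper we carry out that proposal.

For a co-closed structure $\dv T=dH$, so the gauge condition says that $H$ is constant. We use it in two ways. The \emph{relaxed coflow} pushes $H$ towards its mean value $\overline H$:
\begin{equation}\label{relaxed}
\frac{\partial\psi}{\partial t}=\Delta\psi+2d\big((\overline H-H)\varphi\big).
\end{equation}
The \emph{gauged coflow} imposes the condition exactly, by means of an unknown function $p$ that plays the role of the pressure in an incompressible fluid:
\begin{equation}\label{gauged}
\frac{\partial\psi}{\partial t}=\Delta\psi+d(p\varphi),\qquad \dv T=0,\qquad \int_Mp\vol=0.
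\end{equation}
A solution of \eqref{coflow} along which $\dv T=0$, such as a homogeneous one, solves both equations. Throughout, $M$ is a compact connected oriented $7$-manifold, and all flows are flows of co-closed structures.

\begin{theorem}\label{thmRelaxed}
For every co-closed $G_2$-structure $\psi_0$ on $M$, the relaxed coflow has a unique smooth short-time solution with $\psi(0)=\psi_0$. It preserves the cohomology class of $\psi$, and its stationary points are precisely the torsion-free $G_2$-structures.
\end{theorem}

We call $\psi$ \emph{nondegenerate} if $(\Delta-|T|^2)f$ is non-constant for every non-zero function $f$ of mean zero.

\begin{theorem}\label{thmGauged}
For every nondegenerate co-closed $G_2$-structure $\psi_0$ with $\dv T=0$, the gauged coflow has a unique smooth short-time solution with $\psi(0)=\psi_0$. It is a gradient flow of the volume on the space of such structures in $[\psi_0]$, and
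\begin{equation}\label{volumelaw}
\frac{d}{dt}\Vol(M)=\frac14\int_M|d\varphi|^2\vol.
\end{equation}
In particular, all its stationary points, periodic orbits, and steady solitons are torsion-free.
\end{theorem}

Our main result is that these flows attract nearby structures to \emph{every} solution set of \eqref{np}.

\begin{theorem}\label{thmStable}
Let $\psi_*$ be a co-closed $G_2$-structure on $M$ with $d\varphi_*=\tau\psi_*$, where $\tau\in\mathbb R$. For every $C^\infty$-neighborhood $\mathcal U$ of $\psi_*$ among co-closed $G_2$-structures there is a neighborhood $\mathcal V$ with the following property. If $\psi_0\in\mathcal V$, then the relaxed coflow starting at $\psi_0$ exists for all $t\geq0$, and
\[
\big(1+\tfrac12\tau^2t\big)^{-2}\psi(t)
\]
stays in $\mathcal U$ and converges in $C^\infty$ to a co-closed $\psi_\infty$ with $d\varphi_\infty=\tau\psi_\infty$. Unless $(M,g_*)$ is a round sphere, the same holds for the gauged coflow starting at any $\psi_0\in\mathcal V$ with $\dv T=0$.
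\end{theorem}

The round sphere is excluded in the last statement because it is degenerate. The theorem makes no assumption on $[\psi_0]$, on the spectrum of $g_*$, or on the deformations of $\psi_*$. It therefore covers nearly parallel structures whose metrics are linearly unstable as Einstein metrics \cite{SWW}, and those with obstructed infinitesimal deformations \cite{NS}. For $\tau\neq0$, the closest earlier result is that of Kennon and Lotay \cite{KL}, who found that nearly parallel structures attract under \eqref{coflow} within a finite-dimensional family on $3$-Sasakian manifolds. Two flows are needed because no flow defined on a full neighborhood of a torsion-free structure can be both stable and volume-increasing (Remark \ref{remSaddle}).

In Section \ref{secG2} we collect the identities that we need, and in Section \ref{secVolume} we construct the pressure and study the volume. Section \ref{secHeat} contains the short-time theory, which uses DeTurck's trick as in \cite{BryantXu,GrigCoflow}. The key step is in Section \ref{secMono}. There we show that, near a solution of \eqref{np}, the rescaled flows decrease a functional comparable to $\int_M|d\varphi-\tau\psi|^2\vol$, up to a quartic error. The component of the flow that does not follow the gradient of this integral is controlled by Lichnerowicz's eigenvalue estimate. This is a nonlinear counterpart of the linear analysis in \cite{LotayStein}. In Section \ref{secLoj} we derive a \L ojasiewicz--Simon inequality, and in Section \ref{secStable} we use it to absorb the error and prove Theorem \ref{thmStable}. The final convergence argument is Simon's \cite{Simon}, combined with interpolation as in \cite{HM}. The forms of \eqref{relaxed} and \eqref{gauged} are modeled on Huisken's volume-preserving mean curvature flow \cite{Huisken} and Fischer's conformal Ricci flow \cite{Fischer}, respectively.

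\section{$G_2$-structures}\label{secG2}

We refer to \cite{Bryant,Joyce,Karigiannis} for the standard facts recalled here. A $G_2$-structure is a $3$-form $\varphi$ which, together with $\psi=\ast\varphi$, can be written at each point as
\begin{equation}\label{standard}
\begin{aligned}
\varphi&=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356},\\
\psi&=e^{4567}+e^{2367}+e^{2345}+e^{1357}-e^{1346}-e^{1256}-e^{1247}
\end{aligned}
\end{equation}
in an oriented coframe that is orthonormal for the associated metric $g$. Since the orientation is fixed, $\varphi$ and $g$ are real-analytic functions of $\psi$, and we refer to $\psi$ itself as the $G_2$-structure. We identify vectors with $1$-forms. The symbol $\Delta$ always denotes the non-negative Hodge Laplacian, also on functions.

For a symmetric $2$-tensor $h$, put $h\diamond\psi=h_a^{\ m}e^a\wedge(e_m\hook\psi)$, so that $g\diamond\psi=4\psi$. Every $4$-form has a unique orthogonal decomposition
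\begin{equation}\label{decomp}
\gamma=h\diamond\psi+X\wedge\varphi
\end{equation}
into its components in $\Lambda^4_1\oplus\Lambda^4_{27}$ and $\Lambda^4_7$. We have
\begin{equation}\label{inner}
|\gamma|^2=2|h|^2+2(\tr h)^2+4|X|^2,\qquad \langle\gamma,\psi\rangle=4\tr h,
\end{equation}
and $\ast(X\wedge\varphi)=-X\hook\psi$. Under a variation $\delta\psi=\gamma$,
\begin{equation}\label{variation}
\delta g=2h,\qquad \delta\vol=(\tr h)\vol,\qquad \delta\varphi=\ast J\gamma,
\end{equation}
where
\begin{equation}\label{Jdef}
J\gamma=\big(\tfrac34\pi_1+\pi_7-\pi_{27}\big)\gamma=-\gamma+\tfrac14\langle\gamma,\psi\rangle\psi+2X\wedge\varphi.
\end{equation}

The torsion is defined by $\nabla_a\varphi=T_a^{\ m}e_m\hook\psi$, so it is twice the tensor used in \cite{GrigIso}. The structure is co-closed, that is $d\psi=0$, exactly when $T$ is symmetric. In that case
\begin{equation}\label{dphi}
d\varphi=T\diamond\psi,\qquad \varphi\wedge d\varphi=4H\vol,\qquad \Delta\psi=d\ast d\varphi.
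\end{equation}
The next two lemmas are known \cite{Karigiannis,GrigCoflow}. Since the signs matter, we include proofs.

\begin{lemma}\label{lemdH}
At a co-closed structure, the variation \eqref{decomp} gives
\[
\delta H=-\dv X-\langle h,T\rangle.
\]
\end{lemma}

\begin{proof}
We have $\delta(\varphi\wedge d\varphi)=2\,\delta\varphi\wedge d\varphi-d(\varphi\wedge\delta\varphi)$. By \eqref{inner} and \eqref{Jdef},
\[
\delta\varphi\wedge d\varphi=\langle J\gamma,T\diamond\psi\rangle\vol=\big(2H\tr h-2\langle h,T\rangle\big)\vol.
\]
For every $1$-form $Y$ we have $Y\wedge\varphi\wedge\ast J\gamma=4\langle Y,X\rangle\vol$, so $\varphi\wedge\delta\varphi=4\ast X$. It remains to compare with $\delta(4H\vol)=4(\delta H+H\tr h)\vol$.
\end{proof}

\begin{lemma}\label{lemLap}
A co-closed structure satisfies $\dv T=dH$ and
\begin{equation}\label{Lap}
\Delta\psi=k\diamond\psi+dH\wedge\varphi,\qquad \tr k=\tfrac14|d\varphi|^2,
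\end{equation}
for a symmetric $2$-tensor $k$.
\end{lemma}

\begin{proof}
For a vector field $Y$, the variation $\mathcal L_Y\psi=d(Y\hook\psi)$ has $h=\frac12\mathcal L_Yg$ and does not change $\int_MH\vol$. Lemma \ref{lemdH} gives $\int_M(H\dv Y-\langle\nabla Y,T\rangle)\vol=0$, so $\dv T=dH$. Next,
\begin{align*}
\int_M\langle\Delta\psi,Y\wedge\varphi\rangle\vol
&=-\int_M d\ast d\varphi\wedge(Y\hook\psi)=-\int_M\langle d\varphi,\mathcal L_Y\psi\rangle\vol\\
&=-2\int_M\big(\langle T,\nabla Y\rangle+H\dv Y\big)\vol=4\int_M\langle dH,Y\rangle\vol,
\end{align*}
which determines the component in $\Lambda^4_7$. Finally, $\varphi\wedge\ast d\varphi=0$ because $\pi_7d\varphi=0$. Applying $d$ gives $\langle\Delta\psi,\psi\rangle=|d\varphi|^2$.
\end{proof}

From now on we write $\tau=4\kappa$. Then \eqref{np} means $T=\kappa g$, and it implies $\Ric=6\kappa^2g$ \cite{Bryant}. By the theorem of Lichnerowicz and Obata \cite{Obata}, the first non-zero eigenvalue of $\Delta$ on functions then satisfies
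\begin{equation}\label{Lich}
\lambda_1\geq7\kappa^2=|T|^2,
\end{equation}
with equality only if $(M,g)$ is a round sphere.

\section{Volume functional}\label{secVolume}

For a co-closed structure, with $k$ as in \eqref{Lap}, define
\[
L=\Delta-|T|^2,\qquad S=-\langle k,T\rangle.
\]
For any function $p$ we have $d(p\varphi)=pT\diamond\psi+dp\wedge\varphi$. By Lemma \ref{lemdH}, this variation changes $H$ by $Lp$. Hence along any flow $\partial_t\psi=\Delta\psi+d(p\varphi)$,
\begin{align}
\frac{\partial H}{\partial t}&=\Delta H+S+Lp,\label{dHdt}\\
\frac{d}{dt}\Vol(M)&=\int_M\Big(\frac14|d\varphi|^2+pH\Big)\vol.\label{dVdt}
\end{align}
The first term in \eqref{dHdt} is that of a backward heat equation. The choice $p=-2(H-\overline H)$ reverses its sign.

\begin{proposition}\label{propStat}
The stationary points of the relaxed coflow are precisely the torsion-free structures. Every solution of the gauged coflow satisfies \eqref{volumelaw}.
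\end{proposition}

\begin{proof}
By \eqref{Lap}, the $\Lambda^4_7$ component of the right-hand side of \eqref{relaxed} is $-dH\wedge\varphi$. So at a stationary point $H=\overline H$. Then $\Delta\psi=0$, and $d\varphi=0$ by \eqref{Lap}. The converse is clear. For the gauged coflow, $H$ is constant and $p$ has mean zero, so the last term in \eqref{dVdt} integrates to zero.
\end{proof}

The operator $(f,c)\mapsto(Lf-c,\int_Mf\vol)$, acting on a function $f$ and a constant $c$, is Fredholm of index zero. It is invertible exactly when $\psi$ is nondegenerate, so nondegeneracy is an open condition. It holds whenever $\sup_M|T|^2<\lambda_1$. By \eqref{Lich}, it therefore holds at every solution of \eqref{np} other than a round sphere.

\begin{definition}
The \emph{pressure} of a nondegenerate co-closed structure is the unique function $P(\psi)$ of mean zero for which $LP(\psi)+S$ is constant.
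\end{definition}

By \eqref{dHdt}, a nondegenerate solution of \eqref{gauged} must have $p=P(\psi)$. The next statement explains in what sense $\dv T=0$ is a gauge condition, and supplies initial data for \eqref{gauged}.

\begin{proposition}\label{propGauge}
Let $\psi_*$ be co-closed and nondegenerate, with $\dv T_*=0$. For every co-closed $\psi$ sufficiently close to $\psi_*$ in $C^{1,\alpha}$, there is a unique $C^{2,\alpha}$-small function $f$ with $\int_Mf\vol_*=0$ such that $\psi+d(f\varphi_*)$ has $\dv T=0$. The function $f$ is smooth.
\end{proposition}

\begin{proof}
Apply the implicit function theorem to $(f,c)\mapsto H(\psi+d(f\varphi_*))-c$. At $\psi=\psi_*$ and $f=0$, its derivative is the isomorphism $(f,c)\mapsto L_*f-c$. The equation for $f$ is quasilinear and elliptic, so $f$ is smooth.
\end{proof}

Let $\mathcal D$ be the space of nondegenerate co-closed structures with $\dv T=0$ in a fixed cohomology class. Its tangent vectors are the exact $4$-forms $\gamma$ for which $\delta H$ is constant. Define
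\begin{equation}\label{Dmetric}
\|\gamma\|_{\mathcal D}=\inf\Big\{\|\beta\|_{L^2}:\ \gamma=d(\beta+f\varphi),\ \int_Mf\vol=0\Big\}.
\end{equation}

\begin{proposition}\label{propGrad}
Formula \eqref{Dmetric} defines an inner product on each tangent space of $\mathcal D$. The gradient of $4\Vol$ with respect to it is $\Delta\psi+d(P(\psi)\varphi)$.
\end{proposition}

\begin{proof}
As a quotient of the $L^2$-norm, \eqref{Dmetric} comes from a non-negative bilinear form. To see that it is definite, let $\gamma=d(\beta+f\varphi)$ be tangent to $\mathcal D$. Choose $\chi$ of mean zero with $L\chi-f$ constant, so that $\|\chi\|_{W^{2,2}}\leq C\|f\|_{L^2}$. The map $\beta\mapsto\delta H(d\beta)$ is a second-order differential operator, and hence
\[
0=\int_M\chi\,\delta H(\gamma)\vol\geq\|f\|_{L^2}^2-C\|f\|_{L^2}\|\beta\|_{L^2}.
\]
Thus $\|\gamma\|_{W^{-1,2}}\leq C\|\beta\|_{L^2}$, which proves definiteness.

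Since $H$ is constant and $f$ has mean zero,
\[
4\,\delta\Vol(\gamma)=\int_M\langle\gamma,\psi\rangle\vol=\int_M\langle\beta+f\varphi,\ast d\varphi\rangle\vol=\int_M\langle\beta,\ast d\varphi\rangle\vol.
\]
Taking $\gamma=0$ shows that $\ast d\varphi$ is orthogonal to every $\beta$ that represents the zero vector. The right-hand side is therefore the inner product of $\gamma$ with $d(\ast d\varphi+P(\psi)\varphi)$, and this form is tangent to $\mathcal D$ by \eqref{dHdt}.
\end{proof}

\section{Heat flow}\label{secHeat}

We treat the two flows and their rescalings together. Fix $\tau\in\mathbb R$ and consider
\begin{equation}\label{general}
\frac{\partial\psi}{\partial t}=F(\psi):=\Delta\psi+d(p\varphi)-\tau^2\psi,\qquad p=\varpi-2(H-\overline H).
\end{equation}
In the \emph{relaxed case} we set $\varpi=0$. In the \emph{gauged case} we set $\varpi=P(\psi)$ and require $\psi$ to be nondegenerate, but we do not yet require $\dv T=0$.

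\begin{theorem}\label{thmLocal}
Let $\psi_*$ be co-closed, and nondegenerate in the gauged case. There are $\varepsilon,\rho>0$ such that, for every smooth co-closed $\psi_0$ with $\|\psi_0-\psi_*\|_{W^{7,2}}<\rho$, equation \eqref{general} has a unique smooth solution on $[0,\varepsilon]$ with $\psi(0)=\psi_0$. Moreover:
\begin{enumerate}
\item At time $\varepsilon$, all covariant derivatives of $T$ and $F$ are bounded, in the metric $g(\varepsilon)$, by constants independent of $\psi_0$.
\item If $F(\psi_*)=0$ and $\psi_0\to\psi_*$ in $C^\infty$, then $\psi(t)\to\psi_*$ in $C^\infty$, uniformly on $[0,\varepsilon]$.
\item In the gauged case, the condition $\dv T=0$ is preserved.
\end{enumerate}
\end{theorem}

We first fix the diffeomorphisms. Let $\widetilde\nabla$ be the Levi-Civita connection of $g_*$, and define a vector field $W(\psi)$ by
\[
\langle W,v\rangle=\tfrac12\big\langle g^{mn}e_n\hook\widetilde\nabla_m\psi,\ v\hook\psi\big\rangle-v\Big(\log\frac{\vol}{\vol_*}\Big).
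\]
Since $d^*\psi_*=\ast d\varphi_*$ has no component in $\Lambda^3_7$, we have $W(\psi_*)=0$. The next lemma is a form of the parabolicity result of \cite{GrigCoflow}.

\begin{lemma}\label{lemSymbol}
On closed $4$-forms, the linearization of
\[
\psi\mapsto d\big(\ast d\varphi-2H\varphi+W\hook\psi\big)
\]
at a co-closed structure equals $-\Delta$ plus an operator of order one.
\end{lemma}

\begin{proof}
We compute symbols by replacing each derivative with a unit covector $\xi$. The symbol of $W$ sends $\gamma$ to the vector $w$ given by
\[
\langle w,v\rangle=\tfrac12\langle\gamma,\xi\wedge(v\hook\psi)\rangle-\tfrac14\langle\gamma,\psi\rangle\xi(v).
\]
By \eqref{variation} and Lemma \ref{lemdH}, the symbol of the full operator is
\begin{equation}\label{symbol}
\gamma\mapsto\xi\wedge\big(-\xi\hook J\gamma+2\langle X,\xi\rangle\varphi+w\hook\psi\big).
\end{equation}
We claim that this is the identity on $\xi\wedge\Lambda^3$.

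Put $\gamma_v=\xi\wedge(v\hook\psi)$. The group $G_2$ is transitive on orthonormal pairs, so it is enough to compute with $\xi=e^1$ and $v=e_1,e_2$ in \eqref{standard}. We find that $\gamma_v\perp\xi\wedge\varphi$ and
\[
\langle\gamma_v,\gamma_{v'}\rangle=2\langle v,v'\rangle+2\xi(v)\xi(v'),\qquad\langle\gamma_v,\psi\rangle=4\xi(v).
\]
Also, the orthogonal projections of $\psi$ and $e^3\wedge\varphi$ to $e^1\wedge\Lambda^3$ are $\gamma_{e_1}$ and $-\gamma_{e_2}=-e^{1345}-e^{1367}$. Hence there is an orthogonal decomposition
\begin{equation}\label{split}
\xi\wedge\Lambda^3=\mathbb R(\xi\wedge\varphi)\oplus\{\gamma_v\}\oplus V_\xi,\qquad V_\xi\subset\Lambda^4_{27}.
\end{equation}
We consider the three summands in turn.
\begin{itemize}
\item For $\gamma=\xi\wedge\varphi$ we have $J\gamma=\gamma$, $X=\xi$, and $w=0$.
\item For $\gamma=\gamma_v$ we have $\langle X,\xi\rangle=0$ and $w=v$. This variation comes from $\xi\otimes v\in\mathfrak{gl}_7$, so $\ast J\gamma=\delta\varphi=\xi\wedge(v\hook\varphi)$, and therefore $\xi\hook J\gamma=0$.
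\item For $\gamma\in V_\xi$ we have $J\gamma=-\gamma$, $X=0$, and $w=0$.
\end{itemize}
In each case \eqref{symbol} returns $\gamma$, which proves the claim.

If $\gamma$ is closed, its second derivatives at a point, in local coordinates, lie in the kernel of the de Rham differential $\mathrm{Sym}^2\otimes\Lambda^4\to\mathrm{Sym}^1\otimes\Lambda^5$. By the Poincar\'e lemma for polynomial forms, this kernel is spanned by the tensors $\xi^2\otimes(\xi\wedge\beta)$. So on closed forms the second-order part of the linearization is $g^{ij}\partial_i\partial_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmLocal}]
In this proof norms and derivatives refer to $g_*$, and $\|\cdot\|_j$ is the $W^{j,2}$-norm.

\emph{Step 1: the nonlinear terms.} Consider the equation
\begin{equation}\label{DeTurck}
\partial_t\hat\psi=F(\hat\psi)+\mathcal L_{W(\hat\psi)}\hat\psi.
\end{equation}
For $\hat\psi=\psi_*+\gamma$ with $\gamma$ closed, Lemma \ref{lemSymbol} puts it in the form
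\[
(\partial_t+\Delta_*)\gamma=\mathcal N(\gamma):=F(\psi_*)+a(\gamma)\nabla^2\gamma+n(\gamma),\qquad\gamma(0)=\gamma_0:=\psi_0-\psi_*.
\]
Here $\mathcal N(\gamma)$ is closed, $a$ is a smooth fiberwise map with $a(0)=0$, and $n(0)=0$. The term $n$ consists of a smooth fiberwise function of $(\gamma,\nabla\gamma)$ and the increments of $2\overline H\,d\varphi$ and $d(\varpi\varphi)$.

Let $\|\gamma\|_7\leq\delta$ with $\delta$ small, so that $\gamma$ is small in $C^3$. In the gauged case, $S\in W^{5,2}$ and $L\colon W^{7,2}\to W^{5,2}$ depend smoothly on $\gamma$, and hence so does $P\in W^{7,2}$. The difference $f=P(\hat\psi)-P(\psi_*)$ satisfies
\[
Lf=-(S-S_*)-(L-L_*)P(\psi_*)+c,\qquad\|f\|_{C^2}+|c|\leq C\|\gamma\|_7.
\]
Elliptic estimates and Moser's product inequalities then give $\|f\|_j\leq C_j\|\gamma\|_j$ for $j\geq7$. In both cases, the same product inequalities show that
\begin{align}
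\|\mathcal N(\gamma)-\mathcal N(\gamma')\|_6&\leq C\delta\|\gamma-\gamma'\|_8+C\big(1+\|\gamma'\|_8\big)\|\gamma-\gamma'\|_7,\label{Lipschitz}\\
\|\nabla^{j-1}\mathcal N(\gamma)\|_0&\leq C\delta\|\nabla^{j+1}\gamma\|_0+C_j\big(\|\gamma\|_j+\|F(\psi_*)\|_j\big)\label{tame}
\end{align}
for $j\geq7$ and $\|\gamma\|_7,\|\gamma'\|_7\leq\delta$. The constant $C$ does not depend on $j$, because the only term with $j+1$ derivatives is $a(\gamma)\nabla^{j+1}\gamma$.

\emph{Step 2: existence.} The equation $(\partial_t+\Delta_*)\gamma=\zeta$ with closed data has a closed solution. Integration by parts gives
\begin{equation}\label{energy}
\frac{d}{dt}\|\nabla^j\gamma\|_0^2+\|\nabla^{j+1}\gamma\|_0^2\leq7\|\nabla^{j-1}\zeta\|_0^2+C_j\|\gamma\|_j^2
\end{equation}
for $j\geq1$, and the same with $\|\zeta\|_0^2$ on the right for $j=0$. For $\varepsilon\leq1$ put
\[
\|\gamma\|_Y^2=\sup_{[0,\varepsilon]}\|\gamma\|_7^2+\int_0^\varepsilon\|\gamma\|_8^2\,dt.
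\]
By \eqref{Lipschitz} and \eqref{energy}, the map sending $\gamma$ to the solution with source $\mathcal N(\gamma)$ and initial value $\gamma_0$ has Lipschitz constant at most $C(\delta+\sqrt\varepsilon)$ on the ball $\|\gamma\|_Y\leq\delta$. It sends $0$ to an element of norm at most $C(\rho+\sqrt\varepsilon)$. It is thus a contraction of the ball if first $\delta$, and then $\rho$ and $\varepsilon$, are small.

The iterates $\gamma^{(i)}$ starting from $0$ are smooth. Fix $j\geq8$ and let
\[
y_i=\sup_{[0,\varepsilon]}\|\nabla^j\gamma^{(i)}\|_0^2+\int_0^\varepsilon\|\nabla^{j+1}\gamma^{(i)}\|_0^2\,dt.
\]
For $\delta$ small, independently of $j$, \eqref{tame} and \eqref{energy} give
\[
y_{i+1}\leq\tfrac12y_i+C_j\Big(\|\gamma_0\|_j^2+\|F(\psi_*)\|_j^2+\sup_l\int_0^\varepsilon\|\gamma^{(l)}\|_j^2\,dt\Big).
\]
By induction on $j$, the fixed point is smooth and satisfies
\begin{equation}\label{continuity}
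\sup_{[0,\varepsilon]}\|\gamma\|_j\leq C_j\big(\|\gamma_0\|_j+\|F(\psi_*)\|_j\big).
\end{equation}
For the fixed point itself, \eqref{tame} and \eqref{energy} give
\[
\frac{d}{dt}\|\nabla^j\gamma\|_0^2+\tfrac12\|\nabla^{j+1}\gamma\|_0^2\leq C_j\big(1+\|\gamma\|_j^2\big).
\]
Multiplying by $t^{j-7}$ and arguing by induction, we obtain $\|\gamma(\varepsilon)\|_j\leq C_j$, independently of $\psi_0$.

Now solve the ordinary differential equation $\partial_t\Psi=-W(\hat\psi)\circ\Psi$ with $\Psi_0=\mathrm{id}$. Since $F$ commutes with diffeomorphisms, $\psi=\Psi^*\hat\psi$ solves \eqref{general}. Statement 1 follows from the bound on $\gamma(\varepsilon)$. Statement 2 follows from \eqref{continuity} and $W(\psi_*)=0$.

\emph{Step 3: uniqueness.} Suppose two smooth solutions agree at some time, which we take to be $0$, and let $\psi_*$ be their common value. For either solution $\psi$, consider
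\[
\partial_t\Psi=-W(\Psi_*\psi)\circ\Psi,\qquad\Psi_0=\mathrm{id}.
\]
This is a quasilinear second-order equation for $\Psi$. Its symbol is that of the heat equation, because $w=v$ for $\gamma=\gamma_v$ in the proof of Lemma \ref{lemSymbol}. It therefore has a short-time solution, and $\hat\psi=\Psi_*\psi$ solves \eqref{DeTurck}. On a short enough interval, both solutions of \eqref{DeTurck} obtained in this way lie in the ball of Step 2, so they coincide. The two families $\Psi$ then solve the same ordinary differential equation, and the two solutions $\psi$ coincide as well.

\emph{Step 4: the constraint.} In the gauged case, let $u^\circ=H-\overline H$. By \eqref{dHdt}, Lemma \ref{lemdH}, and the definition of the pressure,
\[
\partial_tu^\circ=-\Delta u^\circ+\big(2|T|^2+\tfrac14\tau^2\big)u^\circ+c(t).
\]
Since $u^\circ$ has mean zero, $\frac{d}{dt}\int_M(u^\circ)^2\vol\leq C\int_M(u^\circ)^2\vol$. This proves statement 3.
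\end{proof}

Theorems \ref{thmRelaxed} and \ref{thmGauged} now follow from Theorem \ref{thmLocal} with $\tau=0$ and Propositions \ref{propStat} and \ref{propGrad}.

\section{Monotonicity}\label{secMono}

From now on, $\psi_*$ is co-closed with $d\varphi_*=\tau\psi_*$, and in the gauged case $(M,g_*)$ is not a round sphere. Note that $F(\psi_*)=0$. For a co-closed $\psi$, define
\[
\sigma=d\varphi-\tau\psi=B\diamond\psi,\qquad B=T-\kappa g,\qquad u=\tr B=H-7\kappa,
\]
and
\[
E(\psi)=\int_M|\sigma|^2\vol.
\]
For $\tau=0$ this is, up to a factor, the energy of Weiss and Witt \cite{WW} restricted to co-closed structures. Our flows are not gradient flows of $E$, but the next lemma shows that the difference is governed by the single function $u$. Put
\[
Z=\Delta\psi-\tau^2\psi=d\ast\sigma+\tau\sigma,
\]
so that $F=Z+d(p\varphi)$. We have $\langle\sigma,\psi\rangle=4u$ and $|d\varphi|^2=|\sigma|^2+8\tau u+7\tau^2$. Lemma \ref{lemLap} therefore gives
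\begin{equation}\label{Zdecomp}
Z=z\diamond\psi+du\wedge\varphi,\qquad\tr z=8\kappa u+\tfrac14|\sigma|^2.
\end{equation}

\begin{lemma}\label{lemIdentities}
The first variation of $E$ is $\delta E(\gamma)=\int_M\langle G,\gamma\rangle\vol$, where
\begin{equation}\label{Gformula}
G=-2Z+4\,du\wedge\varphi+2\tau u\,\psi+q(\sigma)
\end{equation}
and $q$ is a universal pointwise quadratic map. Along \eqref{general},
\begin{equation}\label{dudt}
\frac{\partial u}{\partial t}=\Delta u-8\kappa^2u+Lp-R,\qquad R=\tfrac14\kappa|\sigma|^2+\langle z,B\rangle.
\end{equation}
\end{lemma}

\begin{proof}
We have $\delta\sigma=d\ast J\gamma-\tau\gamma$, and both $d\ast$ and $J$ are symmetric on $4$-forms. The variation of the metric contributes a term quadratic in $\sigma$. Up to such a term, $G=2(Jd\ast\sigma-\tau\sigma)$. By \eqref{Zdecomp}, the form $d\ast\sigma=Z-\tau\sigma$ has $\Lambda^4_7$ component $du\wedge\varphi$, and $\langle d\ast\sigma,\psi\rangle=4\tau u+|\sigma|^2$. So by \eqref{Jdef},
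\[
Jd\ast\sigma-\tau\sigma=-Z+\big(\tau u+\tfrac14|\sigma|^2\big)\psi+2\,du\wedge\varphi,
\]
which proves \eqref{Gformula}. By Lemma \ref{lemdH}, the variation $Z$ changes $H$ by $\Delta u-\kappa\tr z-\langle z,B\rangle$, and $d(p\varphi)$ changes it by $Lp$. Together with \eqref{Zdecomp}, this gives \eqref{dudt}.
\end{proof}

Let $\|\cdot\|$ denote the $L^2$-norm of the evolving metric, and set
\[
N^2=\|du\|^2+\kappa^2\|u\|^2,\qquad D^2=\|Z\|^2+N^2,\qquad m=\|\sigma\|_{L^\infty}\|\sigma\|.
\]

\begin{theorem}\label{thmMono}
There are a $C^2$-neighborhood of $\psi_*$ and constants $\Lambda,C>0$ such that, while a solution of \eqref{general} lies in this neighborhood, the functional $\mathcal E=E+\Lambda\|u\|^2$ satisfies
\begin{equation}\label{mono}
\frac{d\mathcal E}{dt}\leq-\frac12D^2+Cm^2.
\end{equation}
Moreover, $E\leq\mathcal E\leq CE$ and $\|F\|+\|G\|\leq C(D+m)$. In the gauged case we assume here that $\dv T=0$.
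\end{theorem}

\begin{proof}
By \eqref{Lich}, we may choose the neighborhood so that
\begin{equation}\label{gap}
\lambda_1(g)\geq\tfrac{13}{14}\lambda_1(g_*)\geq\tfrac{13}2\kappa^2,\qquad\|\sigma\|_{L^\infty}\leq\delta,
\end{equation}
and so that, in the gauged case, the operator defining the pressure has a uniformly bounded inverse. The number $\delta\leq1$ is fixed at the end, and the constants $c,C>0$ do not depend on it. By \eqref{inner}, we have $|B|,|u|\leq|\sigma|$ and $|z|\leq|Z|$. Hence
\begin{equation}\label{Rbounds}
\|R\|\leq Cm+\delta\|Z\|,\qquad\Big|\int_MuR\vol\Big|\leq CmD.
\end{equation}

Consider first the relaxed case. Write $u=\bar u+u^\circ$, where $\bar u$ is the mean value. Then $p=-2u^\circ$, so $\|p\|_{W^{1,2}}\leq CN$. Since $\big||T|^2-7\kappa^2\big|\leq C|\sigma|$,
\begin{align*}
\int_Mu\big(\Delta u-8\kappa^2u+Lp\big)\vol
&=-\|du\|^2-8\kappa^2\|u\|^2+2\int_M|T|^2uu^\circ\vol\\
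&\leq-\|du\|^2+6\kappa^2\|u^\circ\|^2-8\kappa^2\|\bar u\|^2+CmN\\
&\leq-cN^2+CmN.
\end{align*}
The last step uses \eqref{gap} and $6<\frac{13}2$.

In the gauged case $u$ is constant on $M$, so \eqref{dudt} shows that $Lp-R$ is constant. Thus $\|p\|_{W^{1,2}}\leq C\|R\|\leq C(m+\delta\|Z\|)$. Since $|u||T|^2\leq C(\kappa^2|u|+|\sigma|^2)$,
\begin{align*}
\int_Mu\big(\Delta u-8\kappa^2u+Lp\big)\vol&=-8N^2-\int_Mu|T|^2p\vol\\
&\leq-8N^2+C(N+m)\big(m+\delta\|Z\|\big).
\end{align*}

In both cases, the bounds on $p$ and formula \eqref{Gformula} give
\begin{equation}\label{FG}
\|F-Z\|\leq C\big(N+m+\delta\|Z\|\big),\qquad\|G+2Z\|\leq C(N+m).
\end{equation}
In particular, $\|F\|+\|G\|\leq C(D+m)$. The change of the volume form contributes $\frac14\int_Mu^2\langle F,\psi\rangle\vol\leq Cm\|F\|$ to the derivative of $\|u\|^2$. Combining this with \eqref{dudt}, \eqref{Rbounds}, and the two displayed estimates, we obtain
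\begin{equation}\label{dunorm}
\frac{d}{dt}\|u\|^2\leq-cN^2+C\delta D^2+Cm(D+m).
\end{equation}
For small $\delta$, \eqref{FG} and Young's inequality also give
\begin{equation}\label{dEdt}
\frac{dE}{dt}=\int_M\langle G,F\rangle\vol\leq-\|Z\|^2+C_1(N^2+m^2).
\end{equation}
Set $\Lambda=(C_1+1)/c$ and add $\Lambda$ times \eqref{dunorm} to \eqref{dEdt}. Decreasing $\delta$ and using Young's inequality once more, we obtain \eqref{mono}. The comparison of $E$ with $\mathcal E$ follows from $|u|\leq|\sigma|$.
\end{proof}

\begin{remark}
It matters that the error in \eqref{mono} is quartic in $\sigma$, and not merely quadratic with a small coefficient. If $\psi_*$ has obstructed deformations, then $D^2$ need not be bounded below by a multiple of $E$. However, we will see that it is bounded below by a power of $E$ with exponent less than $2$.
\end{remark}

\section{\L ojasiewicz--Simon inequality}\label{secLoj}

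We use the following form of Simon's theorem \cite{Simon}, which is a special case of \cite[Theorem 2]{FM}.

\begin{theorem}\label{thmFM}
Let $\mathcal X\subset\mathcal Y$ be Banach spaces, continuously embedded in one another and in a Hilbert space $\mathcal H$. Let $\Phi$ be a $C^2$ function near $0\in\mathcal X$ whose differential is $\langle\mathcal M(x),\cdot\rangle_{\mathcal H}$, where $\mathcal M$ is a real-analytic map into $\mathcal Y$. Suppose that $\mathcal M(0)=0$ and that $\mathcal M'(0)\colon\mathcal X\to\mathcal Y$ is Fredholm of index zero. Then there are $\theta_0\in(0,\frac12]$ and $C$ such that $|\Phi(x)-\Phi(0)|^{1-\theta_0}\leq C\|\mathcal M(x)\|_{\mathcal Y}$ near $0$.
\end{theorem}

\begin{proposition}\label{propLoj}
There are $\theta_0\in(0,\frac12]$ and $C$ such that every co-closed $\psi$ that is sufficiently $C^{10}$-close to $\psi_*$ satisfies
\begin{equation}\label{Loj}
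E(\psi)^{1-\theta_0}\leq C\|G(\psi)\|_{W^{5,2}(g)}.
\end{equation}
\end{proposition}

\begin{proof}
Let $Kv=d(v\hook\psi_*)$ for a vector field $v$. Adjoints refer to $g_*$, and $\Pi$ is the $L^2(g_*)$-projection onto closed $4$-forms. Let $\mathcal X$, $\mathcal Y$, and $\mathcal H$ consist of the closed $4$-forms of class $W^{7,2}$, $W^{5,2}$, and $L^2$, and put
\[
\Phi(\gamma)=E(\psi_*+\gamma)+\|K^*\gamma\|_{L^2(g_*)}^2.
\]
Its gradient is
\[
\mathcal M(\gamma)=\Pi\big(\mu(\gamma)G(\psi_*+\gamma)\big)+2KK^*\gamma,
\]
where the fiberwise map $\mu$ converts between the two $L^2$ inner products. The map $\mathcal M$ is analytic, because $g$ and $\varphi$ depend analytically on $\psi$ and $W^{5,2}$ is an algebra. Since $\sigma$ vanishes at $\psi_*$, we have $\mathcal M(0)=0$ and
\[
\mathcal M'(0)=2\,\Pi(\ell^*\ell+KK^*),\qquad\ell=d\ast J-\tau.
\]
On the three summands of \eqref{split}, the map $\gamma\mapsto\xi\wedge(\xi\hook J\gamma)$ acts by $1$, $0$, and $-1$. So within $\xi\wedge\Lambda^3$, the kernel of the symbol of $\ell$ is $\{\gamma_v\}$, and on this space the symbol of $K^*$ is injective. Hence $\mathcal M'(0)\Pi+(1+\Delta_*)(1-\Pi)$ is a formally self-adjoint elliptic pseudodifferential operator of order two. It follows that $\mathcal M'(0)$ is Fredholm of index zero. Theorem \ref{thmFM} now gives \eqref{Loj} for $\psi=\psi_*+\gamma$ whenever $\gamma\in\mathcal X$ is small and $K^*\gamma=0$.

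Both sides of \eqref{Loj} are invariant under diffeomorphisms, so it remains to reach the condition $K^*\gamma=0$. The map
\[
(v,\psi)\mapsto K^*\big((\exp v)^*\psi-\psi_*\big)
\]
is of class $C^1$ from $C^{8,\alpha}\times C^{10}$ to $C^{6,\alpha}\cap(\ker K)^\perp$. Its derivative in $v$ at $(0,\psi_*)$ is the elliptic operator $K^*K$, which is an isomorphism on $(\ker K)^\perp$. The implicit function theorem provides the required diffeomorphism, and the pulled-back structure is close to $\psi_*$ in $C^{7,\alpha}$.
\end{proof}

\section{Heat flow near a torsion-free or nearly parallel $G_2$-structure}\label{secStable}

\begin{proof}[Proof of Theorem \ref{thmStable}]
The right-hand sides of \eqref{relaxed} and \eqref{gauged} are homogeneous of degree $\frac12$ in $\psi$. So if $\tilde\psi(s)$ solves \eqref{general}, with $\dv T=0$ in the gauged case, then
\[
\psi(t)=e^{\tau^2s}\tilde\psi(s),\qquad t=\int_0^se^{\tau^2r/2}\,dr,
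\]
solves the corresponding unnormalized flow, and $e^{\tau^2s}=(1+\frac12\tau^2t)^2$. It therefore suffices to prove stability and convergence for \eqref{general}, whose solution we again denote by $\psi(t)$.

Let $\varepsilon$ and $\rho$ be as in Theorem \ref{thmLocal}. Choose a $C^{10}$-ball $\mathcal B$ around $\psi_*$ on which Theorems \ref{thmLocal} and \ref{thmMono} and Proposition \ref{propLoj} apply. Suppose that $\psi(t)\in\mathcal B$ for $0\leq t<t_1$. Restarting the flow at time $t-\varepsilon$ shows that, for $\varepsilon\leq t<t_1$, all covariant derivatives of $T$ and $F$ are bounded by constants that depend only on $\psi_*$. The same is then true of $\sigma$ and $G$.

The interpolation inequality $\|\nabla^iA\|\leq C\|A\|^{1-i/l}\|\nabla^lA\|^{i/l}$ holds for tensors $A$ with a constant independent of the metric \cite[Section 12]{Hamilton}, and the Sobolev constants are uniform on $\mathcal B$. Thus for every $j$ and every $\eta\in(0,1)$,
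\begin{equation}\label{interp}
\|A\|_{C^j(g)}\leq C_{j,\eta}\|A\|^{1-\eta},\qquad A\in\{\sigma,F,G\},\quad\varepsilon\leq t<t_1.
\end{equation}
Put $\theta=\theta_0/2$. Applying \eqref{interp} to $G$ in \eqref{Loj}, and to $\sigma$ in the definition of $m$, we obtain
\[
E^{1-\theta}\leq C\|G\|\leq C(D+m),\qquad m\leq CE^{1-\theta/2}.
\]
The constants remain valid when $\mathcal B$ is shrunk, so we may assume that $E$ is as small as we like. Then $E^{1-\theta}\leq CD$ and $m\leq CE^{\theta/2}D$, and Theorem \ref{thmMono} gives
\begin{equation}\label{gradlike}
\frac{d\mathcal E}{dt}\leq-\frac14D^2,\qquad\mathcal E^{1-\theta}\leq CD,\qquad\|F\|\leq CD.
\end{equation}

If $\mathcal E$ vanishes at some time, the solution is stationary from then on. While $\mathcal E>0$, \eqref{gradlike} implies
\[
-\frac{d}{dt}\mathcal E^{\theta^2}\geq c\,\mathcal E^{\theta^2-1}D^{1+\theta}D^{1-\theta}\geq c\,\|F\|^{1-\theta}.
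\]
By \eqref{interp} with $\eta=\theta$, we conclude that for every $j$,
\begin{equation}\label{length}
\int_\varepsilon^{t_1}\|F\|_{C^j(g)}\,dt\leq C_j\,\mathcal E(\psi(\varepsilon))^{\theta^2}.
\end{equation}

To pass to the fixed metric $g_*$, note that
\[
\|F\|_{C^j(g_*)}\leq C\big(1+\|\psi\|_{C^j(g_*)}\big)\|F\|_{C^j(g)},
\]
where $C$ depends on $\|\psi\|_{C^{j-1}(g_*)}$. By induction on $j$ and Gronwall's inequality, $\psi(t)$ is bounded in every $C^j(g_*)$. Moreover, \eqref{length} holds in this norm as well, with a constant that also depends on a bound for $\|\psi(\varepsilon)\|_{C^j(g_*)}$.

By statement 2 of Theorem \ref{thmLocal}, if $\mathcal V$ is small then $\psi(t)$ is as close to $\psi_*$ as we like on $[0,\varepsilon]$, and $\mathcal E(\psi(\varepsilon))$ is as small as we like. By \eqref{length}, $\psi(t)$ then stays in $\mathcal U$, and in the ball concentric with $\mathcal B$ of half the radius, for all $t<t_1$. A solution that lies in $\mathcal B$ always extends for a further time $\varepsilon$, so the maximal $t_1$ is infinite. By \eqref{length}, $\psi(t)$ converges in $C^\infty$ to a co-closed $\psi_\infty$. Finally, \eqref{gradlike} gives $\int_\varepsilon^\infty\mathcal E^{2-2\theta}\,dt<\infty$, so $E(\psi_\infty)=0$.
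\end{proof}

Because Theorem \ref{thmStable} holds for every solution of \eqref{np}, it yields a convergence criterion that mentions no reference structure.

\begin{corollary}
Given $\tau\in\mathbb R$ and positive constants $\Lambda_0,\Lambda_1,\dots$, there is $\varepsilon_0>0$ with the following property. Suppose that a co-closed $G_2$-structure on a compact connected $7$-manifold has diameter at most $\Lambda_0$, injectivity radius at least $\Lambda_0^{-1}$, and $|\nabla^j\mathrm{Riem}|+|\nabla^jT|\leq\Lambda_j$ for all $j$. If $\int_M|d\varphi-\tau\psi|^2\vol<\varepsilon_0$, then the relaxed coflow starting at this structure exists for all time and, rescaled as in Theorem \ref{thmStable}, converges to a solution of \eqref{np}.
\end{corollary}

\begin{proof}
Otherwise there is a sequence of counterexamples with $E\to0$. By the Cheeger--Gromov theorem, a subsequence converges in $C^\infty$, after pulling back by diffeomorphisms, to a solution of \eqref{np}. This contradicts Theorem \ref{thmStable}.
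\end{proof}

Mayther \cite{Mayther} showed that a torsion-free structure is always a saddle point of the volume among co-closed structures in its cohomology class. The gauge condition removes all the directions of increase.

\begin{corollary}\label{corMax}
Let $\psi_*$ be torsion-free. Every co-closed $\psi\in[\psi_*]$ with $\dv T=0$ that is sufficiently $C^\infty$-close to $\psi_*$ satisfies $\V\mathrm{ol}(\psi)\leq\Vol(\psi_*)$, with equality only if $\psi$ is torsion-free.
\end{corollary}

\begin{proof}
The gauged coflow takes $\psi$ to a nearby torsion-free $\psi_\infty\in[\psi_*]$. The moduli space of torsion-free structures is locally parametrized by $[\varphi]$ \cite[Section 10.4]{Joyce}. It is then also parametrized by $[\psi]$, because $\ast J$ is an isomorphism between harmonic $4$-forms and harmonic $3$-forms. So $\psi_\infty$ is diffeomorphic to $\psi_*$, and the claim follows from \eqref{volumelaw}.
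\end{proof}

\begin{remark}\label{remSaddle}
At a torsion-free $\psi_*$, the second variation of the volume in the direction $d(f\varphi_*)$ is $\int_M|df|^2\vol$. So there are co-closed structures in $[\psi_*]$, arbitrarily close to $\psi_*$, that have larger volume. A flow that preserves the cohomology class and does not decrease the volume cannot take them to a nearby torsion-free structure. Hence no such flow can combine \eqref{volumelaw} with stability on a full neighborhood of $\psi_*$.
\end{remark}

\section{Concluding remarks}

The results above show that co-closed $G_2$-structures carry well-posed flows whose stationary points are torsion-free and for which both kinds of solutions of \eqref{np} are attractors. Our convergence results are local: we do not describe the flows far from a solution of \eqref{np}, and we do not construct new solutions of that equation.

Several questions are left open. The gauged coflow could in principle stop at a degenerate structure while the curvature is still bounded, and it would be useful to know whether this happens. The relaxed coflow has no such obstruction, but we know of a monotone quantity for it only near solutions of \eqref{np}. It would be interesting to extend Theorem \ref{thmMono} to an explicit pinching condition on the torsion and curvature. That could lead to an existence theorem for nearly parallel structures in the spirit of \cite{Hamilton,Huisken}.

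\end{document}
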